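\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A short proof of the Cohen--Lenstra limit for sparse matrices with determinantal biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Form the $n^3\times n$ matrix with rows $e_{x_1}+e_{x_2}+e_{x_3}$, where $1\le x_1,x_2,x_3\le n$, and pick $n$ of its rows with probability proportional to the square of their determinant. M\'esz\'aros showed that for primes $p\ge 5$, the $p$-Sylow subgroups of the cokernel of the resulting square matrix are asymptotically independent and Cohen--Lenstra distributed.

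We give a short proof of this theorem. Like the original, it goes through the surjective moments, but it computes them using only elementary properties of determinants and Hoeffding's inequality.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the coordinate vectors of $\mathbb{Z}^n$. The matrix $B_n$ has one row for each triple $(x_1,x_2,x_3)\in[n]^3$, namely $e_{x_1}+e_{x_2}+e_{x_3}$. Keeping only the rows in a set $K\subset[n]^3$ gives a matrix $B_n[K]$. By the Cauchy--Binet formula, the rule
\[\mathbb{P}(X_n=K)=\frac{\det(B_n[K])^2}{\det(B_n^TB_n)}\qquad (K\subset [n]^3,\ |K|=n)\]
defines a random set $X_n$. Put $A_n=B_n[X_n]$, and let $\cok(A_n)$ be the quotient of $\mathbb{Z}^n$ by the integer span of the rows of $A_n$. This group is finite, as $A_n$ is nonsingular. The following theorem is due to M\'esz\'aros \cite{Mes}.

\begin{theorem}\label{thm1}
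Fix distinct primes $p_1,\dots,p_s\ge 5$ and, for each $i$, a finite abelian $p_i$-group $G_i$. The $p_i$-Sylow subgroups $\Gamma_{n,i}$ of $\cok(A_n)$ satisfy
\[\lim_{n\to\infty}\mathbb{P}\left(\bigoplus_{i=1}^s\Gamma_{n,i}\simeq\bigoplus_{i=1}^sG_i\right)=\prod_{i=1}^s\left(\frac{1}{|\Aut(G_i)|}\prod_{j=1}^\infty(1-p_i^{-j})\right).\]
\end{theorem}

The limit is the law that Cohen and Lenstra \cite{CL} proposed for class groups. Friedman and Washington \cite{FW} obtained it for cokernels of Haar random $p$-adic matrices, and Wood \cite{W19} for a wide class of matrices with independent entries. Lee and Yu \cite{LY} extended Theorem~\ref{thm1} to rows that are sums of $k_n\ge 3$ coordinate vectors, by refining the method of \cite{Mes}.

Our purpose is to give a simpler proof of Theorem~\ref{thm1}. As in \cite{Mes,LY}, Wood's solution of the moment problem reduces the task to the next statement; see Section~\ref{secmoments}. It was proved in \cite{Mes} with $o(1)$ in place of the explicit error term.

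\begin{theorem}\label{thm2}
For every finite abelian group $G$ with $\gcd(|G|,6)=1$,
\[\mathbb{E}|\Sur(\cok(A_n),G)|=1+O\left(\frac{\log^3n}{\sqrt n}\right).\]
\end{theorem}

Here $\Sur$ denotes the set of surjective homomorphisms. All implied constants in this paper depend on $G$ alone.

\subsection{Background: Determinantal hypertrees}

The matrix $A_n$ was introduced as a more symmetric relative of the boundary matrix of a two dimensional determinantal hypertree. Kahle and Newman \cite{KN} conjectured that the $p$-part of the first homology of such a hypertree has a Cohen--Lenstra limit. M\'esz\'aros \cite{Mes2} disproved this for $p=2$, and a recent preprint of Jung \cite{Jung} proves it for odd $p$. We do not use these results.

\subsection{Plan of the proof}

The moment in Theorem~\ref{thm2} is a sum of probabilities $\mathbb{P}(A_nq=0)$ over vectors $q\in G^n$. Let $\nu$ be the empirical distribution of the components of $q$, and let $\mu$ be the law of minus the sum of two independent samples from $\nu$. Then $\mathbb{P}(A_nq=0)$ equals $\prod_i\mu(q_i)$ times a bounded factor (Lemma~\ref{lemformula}). Following \cite{Mes}, we split the sum into three parts.
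\begin{itemize}
\item Step 1: $\nu$ is not close to the uniform measure on any subgroup. Looking at the largest atom of $\nu$ shows that $\nu$ is not close to $\mu$ either. These vectors are then negligible by Hoeffding's inequality. See \eqref{far}.
\item Step 2: $\nu$ is close to the uniform measure on a proper subgroup $H$. One column operation gains a factor $1/n$, and the sum over the number of components outside $H$ converges geometrically. See \eqref{proper}.
\item Step 3: $\nu$ is close to the uniform measure on $G$. Almost all vectors are of this kind, and each of them has $\mathbb{P}(A_nq=0)=(1+o(1))|G|^{-n}$. See \eqref{main}.
\end{itemize}

Each step replaces a longer argument of \cite{Mes,LY}. In Step 1 we need no Kullback--Leibler divergence and no Fourier analysis. In Step 2, a single bound takes the place of the block decomposition, the eigenvalue estimate and the separate entropy argument for unmatched cosets. In Step 3, counting individual vectors removes Stirling's formula, the Hessian and Laplace's method. The observation behind this is that $\mu$ is flat to second order on the subgroup in question (Lemma~\ref{lemproduct}), and it serves Steps 2 and 3 at once.

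Several ingredients have earlier sources, although we prove them here. Lemma~\ref{lemformula} is a renormalized form of the exact formula of \cite{Mes}. A test vector with opposite signs on opposite cosets, which we use in Lemma~\ref{lemsign}, also occurs in \cite{Mes}, and related real lifts of cocycles occur in \cite{Mes3,Jung}. Statements like Lemma~\ref{lemstable} are found in \cite{BCLR,Mes}. A cancellation like that of Lemma~\ref{lemproduct} is used for an upper bound in \cite[Section 4.1]{Jung}. Finally, Step 3 parallels Wood's treatment of codes in \cite{W19}.

\section{Preliminaries}

\subsection{Types and Hoeffding's inequality}

Let $G$ be a finite abelian group. The \emph{type} of $q\in G^n$ is the probability measure
\[\nu_q(a)=\frac{|\{i\in[n]\,:\,q_i=a\}|}{n}\qquad(a\in G).\]
There are at most $(n+1)^{|G|}$ types. Grouping vectors in this way is the standard method of types \cite{CS}. We write $\|\cdot\|$ for the maximum norm on $\mathbb{R}^G$, and $u_H$ for the uniform probability measure on a nonempty set $H\subset G$.

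Hoeffding's inequality \cite{Hoe} states that a binomial variable with $n$ trials differs from its mean by at least $nx$ with probability at most $2e^{-2nx^2}$. By a union bound, every probability measure $\lambda$ on $G$ and every $x>0$ satisfy
\begin{equation}\label{hoeffding}
\sum_{q\,:\,\|\nu_q-\lambda\|\ge x}\ \prod_{i=1}^n\lambda(q_i)\le 2|G|e^{-2nx^2}.
\end{equation}

\subsection{The surjective moments}\label{secmoments}

We quote Wood's theorem in the following form; see \cite[Theorem 3.1 and Lemma 3.2]{W19}.

\begin{theorem}[Wood]\label{thmwood}
Let $N$ be a positive integer, and let $Y=\bigoplus_{p\mid N}Y_p$, where the $Y_p$ are independent and $Y_p$ is isomorphic to a given finite abelian $p$-group $F$ with probability $|\Aut(F)|^{-1}\prod_{j\ge1}(1-p^{-j})$. Let $Z_n$ be random finite abelian groups such that $\mathbb{E}|\Sur(Z_n,G)|\to1$ for every finite abelian group $G$ with $NG=0$. Then $\mathbb{P}(Z_n/NZ_n\simeq G)\to\mathbb{P}(Y/NY\simeq G)$ for every such $G$.
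\end{theorem}

To deduce Theorem~\ref{thm1} from Theorem~\ref{thm2}, apply this with $Z_n=\cok(A_n)$ and $N=\prod_i (p_i|G_i|)$. For this $N$, a finite abelian group $Z$ has $Z/NZ\simeq\bigoplus_iG_i$ exactly when its $p_i$-Sylow subgroup is isomorphic to $G_i$ for all $i$.

A homomorphism $\mathbb{Z}^n\to G$ is specified by the images $q_1,\dots,q_n$ of $e_1,\dots,e_n$, and it factors through $\cok(A_n)$ exactly when $A_nq=0$. Hence
\begin{equation}\label{eqsur}
\mathbb{E}|\Sur(\cok(A_n),G)|=\sum_{q\in G^n\,:\,\langle q_1,\dots,q_n\rangle=G}\mathbb{P}(A_nq=0).
\end{equation}

\section{Formulas for a fixed vector}

To a probability measure $\nu$ on $G$ we always associate the probability measure
\begin{equation}\label{mudef}
\mu(a)=\sum_{b\in G}\nu(b)\nu(-a-b).
\end{equation}
Whenever a vector $q\in G^n$ is given, $\nu$ stands for its type, so $\mu$ depends on $q$ only through the type. Let $G_+$ be the support of $\nu$, and define the $G_+\times G_+$ matrix
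\[P(a,b)=\frac{\nu(b)\nu(-a-b)}{\mu(a)},\]
with the convention $0/0=0$. Its entries lie in $[0,1]$, so the determinant and all other minors of $I+2P$ are $O(1)$.

\begin{lemma}\label{lemformula}
Every $q\in G^n$ satisfies
\[\mathbb{P}(A_nq=0)=\frac{\det(I+2P)}{3}\prod_{i=1}^n\mu(q_i).\]
\end{lemma}
\begin{proof}
Let $T=\{x\in[n]^3:q_{x_1}+q_{x_2}+q_{x_3}=0\}$ and $L=B_n[T]^TB_n[T]$. The Cauchy--Binet formula gives
\[\mathbb{P}(A_nq=0)=\mathbb{P}(X_n\subset T)=\frac{\det L}{\det(B_n^TB_n)}.\]
Exactly $n^2\mu(q_i)$ triples of $T$ have $i$ in a prescribed position. Exactly $n\nu(-q_i-q_j)$ have $i$ and $j$ in two prescribed distinct positions, whether or not $i=j$. Therefore
\[L(i,j)=3n^2\mu(q_i)\mathbf{1}_{i=j}+6n\nu(-q_i-q_j).\]
If some $\mu(q_i)$ is zero, then so is column $i$ of $B_n[T]$, and both sides of the lemma vanish. Otherwise, dividing row $i$ of $L$ by $3n^2\mu(q_i)$ for each $i$ leaves $I+2UV$, where
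\[U(i,a)=\mathbf{1}_{q_i=a},\qquad V(a,j)=\frac{\nu(-a-q_j)}{n\mu(a)}\qquad(i,j\in[n],\ a\in G_+).\]
Since $\det(I+2UV)=\det(I+2VU)$ and $VU=P$, we obtain
\[\det L=(3n^2)^n\det(I+2P)\prod_{i=1}^n\mu(q_i).\]
For $q=0$ this reads $\det(B_n^TB_n)=3(3n^2)^n$, and we take the quotient.
\end{proof}

The next bound trades one factor of the product for the square of the mass outside a subgroup.

\begin{lemma}\label{lemsign}
Suppose that $|G|$ is odd. Let $H$ be a subgroup, let $q\in G^n\setminus H^n$, and put $S=\{i:q_i\notin H\}$ and $t=|S|/n$. Then
\[\mathbb{P}(A_nq=0)=O(t^2)\sum_{j\in S}\ \prod_{i\in[n]\setminus\{j\}}\mu(q_i).\]
\end{lemma}
\begin{proof}
We may assume that $\mu>0$ on $G_+$, since otherwise the left side is zero. No nonzero element of $G/H$ is its own negative. So there is a function $\sigma:G\to\{-1,0,1\}$ that is constant on the cosets of $H$, vanishes exactly on $H$, and satisfies $\sigma(-a)=-\sigma(a)$. Regard $\sigma$ as a vector indexed by $G_+$, and let $v=(I+2P)\sigma$. By the symmetry between $b$ and $c$,
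\[v(a)=\frac1{\mu(a)}\sum_{b,c\,:\,a+b+c=0}\nu(b)\nu(c)\bigl(\sigma(a)+\sigma(b)+\sigma(c)\bigr).\]
If one of $a,b,c$ lies in $H$, then the other two lie in opposite cosets, and the term vanishes. Thus $v(a)=0$ for $a\in H$, and $|v(a)|\le 3t^2/\mu(a)$ for $a\notin H$.

Pick $a_0\in G_+\setminus H$. Replacing column $a_0$ of $I+2P$ by $v$ multiplies the determinant by $\sigma(a_0)=\pm1$. Expanding along this column, we get
\[\det(I+2P)=O(t^2)\sum_{a\in G_+\setminus H}\frac1{\mu(a)}=O(t^2)\sum_{j\in S}\frac1{\mu(q_j)}.\]
Now apply Lemma~\ref{lemformula}.
\end{proof}

\section{Estimating the distance from a subgroup}

\begin{lemma}\label{lemstable}
Suppose that $3\nmid|G|$. For some $C=C(G)>0$, every probability measure $\nu$ on $G$ admits a subgroup $H$ with $\|\nu-u_H\|\le C\|\nu-\mu\|$.
\end{lemma}
\begin{proof}
We may assume that $\eta=\|\nu-\mu\|$ is smaller than a constant depending on $G$, since otherwise any $H$ works with a large $C$. Let $M=\max_a\nu(a)\ge1/|G|$. By \eqref{mudef} and the Cauchy--Schwarz inequality, $M-\eta\le\max_a\mu(a)\le\sum_b\nu(b)^2$. In other words,
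\[\sum_{b\in G}\nu(b)\bigl(M-\nu(b)\bigr)\le\eta.\]
The terms are nonnegative, so each is at most $\eta$. Setting $H=\{b:\nu(b)\ge M/2\}$, we conclude that $\nu=M+O(\eta)$ on $H$ and $\nu=O(\eta)$ outside $H$. As $\nu$ has total mass one, $\|\nu-u_H\|=O(\eta)$.

It remains to see that $H$ is a subgroup. If $a,b\in H$, then
\[\nu(-a-b)\ge\mu(-a-b)-\eta\ge\nu(a)\nu(b)-\eta\ge M^2/4-\eta,\]
which for small $\eta$ forces $-a-b\in H$. Using this twice gives $a+b-c\in H$ for all $a,b,c\in H$. So for a fixed $c\in H$, the set $H-c$ is closed under addition, and hence it is a subgroup. It contains $-3c$, because $-2c\in H$. Since $3\nmid|G|$, it also contains $c$, and therefore it equals $H$.
\end{proof}

\section{Summing over the vectors -- The proof of Theorem~\ref{thm2}}

From now on, $\gcd(|G|,6)=1$ and $n$ is large in terms of $G$. Let
\[\varepsilon=\frac{\log n}{\sqrt n},\qquad\text{so that}\qquad \varepsilon\le n\varepsilon^3=\frac{\log^3n}{\sqrt n}\to0.\]
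For a subgroup $H$, put $Q_H=\{q\in G^n:\|\nu_q-u_H\|\le\varepsilon\}$. Let $R$ be the set of vectors that lie in no $Q_H$. For $Q\subset G^n$, write $E(Q)=\sum_{q\in Q}\mathbb{P}(A_nq=0)$. We will show that
\begin{align}
E(R)&=O(1/n),\label{far}\\
E(Q_H\setminus H^n)&=O(1/n)\qquad\text{for every subgroup }H\ne G,\label{proper}\\
E(Q_G)&=1+O(n\varepsilon^3).\label{main}
\end{align}
A vector in $Q_G$ takes every value of $G$, so it appears in the sum \eqref{eqsur}. Any other vector in that sum belongs to $R$, or to $Q_H\setminus H^n$ for some $H\neq G$. Thus the three estimates imply Theorem~\ref{thm2}.

Both \eqref{proper} and \eqref{main} rest on the following lemma.

\begin{lemma}\label{lemproduct}
Let $H$ be a subgroup, and let $q\in Q_H$ have exactly $k$ components outside $H$. Then
\[\prod_{i\,:\,q_i\in H}\mu(q_i)=\bigl(1+O(n\varepsilon^3)\bigr)\left(\frac{\mu(H)}{|H|}\right)^{n-k}.\]
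\end{lemma}
\begin{proof}
Write $\nu=u_H+\delta$, where $\|\delta\|\le\varepsilon$. For $a\in H$, expanding \eqref{mudef} gives
\[\mu(a)=\frac{1+2\sum_{b\in H}\delta(b)}{|H|}+O(\varepsilon^2).\]
The first term is bounded away from zero and does not depend on $a$. Comparing $\mu(a)$ with its average over $H$, we can therefore write
\[\mu(a)=\frac{\mu(H)}{|H|}(1+r_a),\qquad\text{where}\quad r_a=O(\varepsilon^2)\quad\text{and}\quad\sum_{a\in H}r_a=0.\]
Consequently,
\[\sum_{i\,:\,q_i\in H}\log(1+r_{q_i})=n\sum_{a\in H}\nu(a)r_a+O(n\varepsilon^4)=n\sum_{a\in H}\delta(a)r_a+O(n\varepsilon^4)=O(n\varepsilon^3).\qedhere\]
\end{proof}

\subsection{The proof of equation \eqref{far}}

Fix a type $\nu$ that occurs in $R$. Lemma~\ref{lemstable} shows that $\|\nu-\mu\|\ge\varepsilon/C$. All vectors of this type share the same $\mu$, so Lemma~\ref{lemformula} and \eqref{hoeffding} with $\lambda=\mu$ give
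\[\sum_{q\,:\,\nu_q=\nu}\mathbb{P}(A_nq=0)=O(1)\sum_{q\,:\,\nu_q=\nu}\ \prod_{i=1}^n\mu(q_i)=O\left(e^{-2C^{-2}\log^2n}\right).\]
Summing over the at most $(n+1)^{|G|}$ types proves \eqref{far}.

\subsection{The proof of equation \eqref{proper}}

For $q\in Q_H\setminus H^n$, let $S=\{i:q_i\notin H\}$, $k=|S|\ge1$ and $t=k/n\le|G|\varepsilon$. A sum of two elements lies outside $H$ if exactly one of them does, and only if at least one of them does. Hence
\[2t(1-t)\le\mu(G\setminus H)\le2t.\]
Since $e^2>6$ and $t$ is small, the lower bound yields $\mu(H)^{n-k}\le e^{-2k(1-t)^2}\le6^{-k}$. Lemmas~\ref{lemsign} and~\ref{lemproduct} now show that
\begin{equation}\label{single}
\mathbb{P}(A_nq=0)=O\left(\frac{t^2}{6^k|H|^{n-k}}\right)\sum_{j\in S}\ \prod_{i\in S\setminus\{j\}}\mu(q_i).
\end{equation}

Sort the vectors with a given $k$ into classes according to the set $S$, the components outside $S$, and the number of times each value occurs on $S$. The number of classes is at most
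\[\binom nk|H|^{n-k}(k+1)^{|G|}\le\left(\frac et\right)^k|H|^{n-k}(k+1)^{|G|}.\]
The vectors of a class have the same type, and thus the same $\mu$. Keeping this $\mu$ fixed, and enlarging the range of $(q_i)_{i\in S}$ to all of $(G\setminus H)^S$, we get
\[\sum_{q\text{ in the class}}\ \sum_{j\in S}\ \prod_{i\in S\setminus\{j\}}\mu(q_i)\le k|G|\,\mu(G\setminus H)^{k-1}\le k|G|(2t)^{k-1}.\]
Multiply these two bounds by the prefactor in \eqref{single}. The powers of $|H|$ cancel, and the powers of $t$ leave a single factor $t=k/n$. As $e<3$, we conclude that
\[E(Q_H\setminus H^n)=O\left(\frac1n\right)\sum_{k=1}^\infty k^2(k+1)^{|G|}\left(\frac e3\right)^k=O\left(\frac1n\right).\]

\subsection{The proof of equation \eqref{main}}

Let $q\in Q_G$. Then $G_+=G$, and all values of $\nu$ and $\mu$ are $1/|G|+O(\varepsilon)$. Hence $P=J/|G|+O(\varepsilon)$, where $J$ is the all-ones matrix. The eigenvalues of $I+2J/|G|$ are $3,1,\dots,1$, so $\det(I+2P)=3+O(\varepsilon)$. By Lemma~\ref{lemformula}, and Lemma~\ref{lemproduct} with $H=G$,
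\[\mathbb{P}(A_nq=0)=\bigl(1+O(n\varepsilon^3)\bigr)|G|^{-n}.\]
Finally, \eqref{hoeffding} with $\lambda=u_G$ gives $|Q_G|=\bigl(1+O(e^{-2\log^2n})\bigr)|G|^n$. This proves \eqref{main}, and with it Theorems~\ref{thm2} and~\ref{thm1}.\qed

\begin{remark}
That $|G|$ is odd was needed only to construct $\sigma$ in Lemma~\ref{lemsign}. That $3\nmid|G|$ was needed only in the last sentence of the proof of Lemma~\ref{lemstable}. Theorem~\ref{thm1} fails at both excluded primes: see \cite{Mes} for $p=3$ and \cite{LY} for $p=2$.
\end{remark}

\end{document}
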